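\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\as}{{\rm as}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}

\begin{document}
\title{\bf On the constants in the slicing inequalities for average section functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\as_r(K)$ be the mean volume of the central sections of codimension $r$ of a convex body $K\subset\R^n$, and let $\as=\as_1$. Brazitikos, Dann, Giannopoulos and Koldobsky asked whether
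$$\as(K)\ls C^k|K|^{\frac kn}\max_{E\in\Gr_{n-k}}\as(K\cap E)$$
for all centered $K$. The slicing theorem gives this with some absolute $C$. We prove that in all sufficiently large dimensions, and for all $k\ls n-2$, one can take $C=1$, and that no smaller constant works. We also determine the order of the logarithm of the best constant for each $k$, and we remove the volume from the inequality. Next, we prove a slicing inequality with a constant of optimal order for every $\as_r$ and every centered convex body. For symmetric bodies we obtain a volume-free form of it and an isomorphic Busemann--Petty theorem.
\end{abstract}

\section{Introduction}

For a convex body $K$ in $\R^n$ with the origin in its interior and for $1\ls r\ls n-1$, consider the average section functional
\begin{equation}\as_r(K)=\int_{\Gr_{n-r}}|K\cap F|\,d\nu_{n-r}(F),\qquad \as(K):=\as_1(K).\end{equation}
Here $\nu_m$ is the Haar probability measure on the Grassmannian $\Gr_m$. If $E$ is a subspace, $\as_r(K\cap E)$ is computed inside $E$. We call $K$ centered if its barycenter is the origin, and we write $\omega_m=|B_2^m|$.

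Koldobsky \cite{Kol} compared $\as(K)$ with $\max_\xi\as(K\cap\xi^\perp)$ for intersection bodies. Brazitikos, Dann, Giannopoulos and Koldobsky \cite{BDGK} then introduced the least constant $\gamma_{n,k}$ such that
\begin{equation}\label{question}\as(K)\ls\gamma_{n,k}^k\,|K|^{\frac kn}\max_{E\in\Gr_{n-k}}\as(K\cap E)\end{equation}
for all centered convex bodies in $\R^n$, and asked whether these constants are bounded. Their Theorem 1.6 gives \eqref{question} with $cL_K$ in place of $\gamma_{n,k}$, where $L_K$ is the isotropic constant and $c$ is an unspecified absolute constant. Klartag and Lehec \cite{KL} have since proved that $L_K$ is bounded, so $\gamma_{n,k}\ls C$. As far as we know, this is the best general estimate to date.

In Section \ref{sec:one} we find the optimal constant in high dimensions.

\begin{theorem}\label{th:one}
There is an absolute constant $n_0$ such that the following holds for $n\gr n_0$ and $1\ls k\ls n-2$. Every centered convex body $K$ in $\R^n$ satisfies
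\begin{equation}\label{one-a}\as(K)^{\frac{n-k-1}{n-1}}\ls\Big(\frac{n-k-1}{n-1}\Big)^{\frac{n-k-1}{13}}\max_{E\in\Gr_{n-k}}\as(K\cap E).\end{equation}
Moreover,
\begin{equation}\label{one-b}\Big(\frac{n-k-1}{n-1}\Big)^{\frac{n-k-1}{2}}\ls\gamma_{n,k}^k\ls\Big(\frac{n-k-1}{n-1}\Big)^{\frac{n-k-1}{13}}.\end{equation}
In particular, $\gamma_{n,k}<1$, and $\max_{k\ls n-2}\gamma_{n,k}\to1$ as $n\to\infty$.
\end{theorem}

Thus the factor $C^k$ is replaced by one which decays exponentially in $k$ for $k\ls n/2$. In \eqref{one-a} the quantity $|K|^{1/n}$ is replaced by $\as(K)^{1/(n-1)}$. The latter is at most $(1+o(1))|K|^{1/n}$, and it can be smaller by an arbitrarily large factor.

For general $r$, it is shown in \cite[Theorem 1.5]{BDGK} that symmetric bodies satisfy
\begin{equation}\label{old}\as_r(K)\ls\phi_{n,k,r}^k\,d_{\rm ovr}^k(K,\mathcal{BP}_k^n)\,|K|^{\frac kn}\max_{E\in\Gr_{n-k}}\as_r(K\cap E),\qquad \phi_{n,k,r}^k=\frac{\omega_{n-r}}{\omega_{n-k-r}\,\omega_n^{k/n}}.\end{equation}
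Here $d_{\rm ovr}(K,\mathcal{BP}_k^n)$ is the outer volume ratio distance to the generalized $k$-intersection bodies. This distance is unbounded: for $k=1$ it can be of order $\sqrt n$, by an example of Klartag and Livshyts \cite{KLi}. In Section \ref{sec:all} we remove both the distance and the symmetry assumption.

\begin{theorem}\label{th:all}
Let $k,r\gr1$ and $k+r\ls n-1$. Every centered convex body $K$ in $\R^n$ satisfies
\begin{equation}\as_r(K)\ls(C\phi_{n,k,r})^k\,|K|^{\frac kn}\max_{E\in\Gr_{n-k}}\as_r(K\cap E),\end{equation}
where $C$ is an absolute constant.
\end{theorem}

For the Euclidean ball there is equality with $C=1$, so the order is optimal for all $n,k,r$. In Section \ref{sec:sym} we show that much more is true for symmetric bodies.

\begin{theorem}\label{th:sym}
Let $k,r\gr1$ and $k+r\ls n-1$, and let $K$ be a symmetric convex body in $\R^n$. The following hold with an absolute constant $C$.

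{\rm (a)} If $L$ is a star body and $\as_r(K\cap E)\ls\as_r(L\cap E)$ for all $E\in\Gr_{n-k}$, then
\begin{equation}\as_r(K)^{\frac{n-k-r}{n-r}}\ls C\,(3/2)^k\,\as_r(L)^{\frac{n-k-r}{n-r}}.\end{equation}

{\rm (b)} We have
\begin{equation}\label{sym-b}\as_r(K)^{\frac{n-k-r}{n-r}}\ls C\Big(\frac{n-k-r}{n-r}\Big)^{\frac{n-k-r}{15}}\max_{E\in\Gr_{n-k}}\as_r(K\cap E).\end{equation}
\end{theorem}

The ball shows that $15$ cannot be replaced by a number less than $2$. Both statements fail for general centered bodies (Proposition \ref{prop:example}).

The functionals $\as_r$ are not linearly invariant, so we cannot move $K$ to isotropic position. Up to a constant, $\as_r(K)=\int_K|x|^{-r}dx$, and this weight is a mixture of Gaussian densities of all scales. The main task is to find one ellipsoid which works for many scales at once.

We use three recent results, all currently preprints. Theorem \ref{th:one} uses the sharp bound for $L_K$ due to OpenAI \cite{OAI}; for symmetric bodies the simpler bound of Kipp and E.~Milman \cite{KM} suffices. Theorem \ref{th:all} uses the solution of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL,SZ}. Theorem \ref{th:sym} uses a refinement of the transport argument of \cite{KM}.

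Some questions remain open. We do not know whether one can take $n_0=3$, or whether $C=1$ is admissible in \eqref{sym-b}. Nor do we determine the exact exponent in \eqref{one-b}.

\section{Notation and background}

We write $|\cdot|$ for both volume and the Euclidean norm, $\rho_K$ for the radial function, and $\|\cdot\|_K$ for the Minkowski functional. The letters $c,C,C_1,\dots$ denote positive absolute constants, $G$ is a standard Gaussian vector, and ellipsoids are centered at the origin. Throughout,
$$j=n-r,\qquad p=j-k,\qquad \Delta=p\log(j/p).$$
Note that $\Delta\gr pk/j$. A general reference is \cite{BGVV}.

\medskip\noindent{\bf 2.1. Dual volumes and ellipsoids.} Let $J_q(K)=\int\rho_K^q\,d\sigma$, where $\sigma$ is the uniform probability measure on the unit sphere of the space spanned by $K$. Polar coordinates give
\begin{equation}\label{polar}\as_r(K)=\omega_jJ_j(K),\quad \as_r(K\cap E)=\omega_pJ_p(K\cap E),\quad J_j(K)=\frac{j}{n\omega_n}\int_K\frac{dx}{|x|^{r}}=\frac{\E\|G\|_K^{-j}}{\E|G|^{-j}}.\end{equation}
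Every ellipsoid $D$ is a generalized $k$-intersection body in the sense of Zhang \cite{Zh}. That is, there is a positive measure $\mu_D$ on $\Gr_{n-k}$ such that
\begin{equation}\label{radon}\int_{S^{n-1}}\rho_K^p\rho_D^k\,d\sigma=\int_{\Gr_{n-k}}J_p(K\cap E)\,d\mu_D(E)\end{equation}
for all star bodies $K$. This follows from the case $D=B_2^n$ by a linear change of variables. The mass of $\mu_D$ is $J_k(D)$. As in \cite[Section 3]{BDGK}, H\"older's inequality gives, for $1\ls k<j\ls n$,
\begin{equation}\label{average}J_j(K\cap D)\ls\int\rho_K^p\rho_D^k\,d\sigma\ls J_j(D)^{\frac kj}\max_{E\in\Gr_{n-k}}J_p(K\cap E),\qquad J_j(D)^{\frac1j}\ls\Big(\frac{|D|}{\omega_n}\Big)^{\frac1n}.\end{equation}

The derivative of $x^{-1}\log\omega_x$ equals $-\vartheta(x)/(2x)$, where $\vartheta(x)$ is the mean of $t(\log\Gamma)''(1+t)$ over $[0,x/2]$. We have $0<\vartheta<1$ and $\vartheta(x)\to1$ as $x\to\infty$. Hence
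\begin{equation}\label{balls}e^{-\Delta/2}\ls\omega_j^{p/j}/\omega_p\ls1,\qquad\text{and}\qquad \omega_j^{p/j}/\omega_p\ls e^{-(\frac12-\e)\Delta}\quad\text{if }p\gr p_0(\e).\end{equation}

\medskip\noindent{\bf 2.2. Log-concave measures.} Let $Y$ be a centered log-concave vector in $\R^d$ with density $f$ and covariance $\Sigma$. Then
\begin{equation}\label{density}\|f\|_\infty\ls e^df(0),\qquad (2\pi e)^{-d/2}\ls\|f\|_\infty(\det\Sigma)^{1/2}\ls C^d.\end{equation}
The first inequality is due to Fradelizi \cite{Fr}, the second holds because Gaussians maximize entropy, and the third is the slicing theorem \cite{KL}. Write $\|\xi\|_q=(\E|\xi|^q)^{1/q}$, and let $Z_d(Y)$ be the body with support function $\|\langle Y,\cdot\rangle\|_d$. Paouris proved that $|Z_d(Y)|^{1/d}\simeq f(0)^{-1/d}$ (see \cite[Section 5.1]{BGVV}), so
\begin{equation}\label{centroid}|Z_d(Y)|^{1/d}\simeq(\det\Sigma)^{1/(2d)}.\end{equation}
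Borell's lemma gives $\|\langle Y,\theta\rangle\|_{q}\ls C(q/q')\|\langle Y,\theta\rangle\|_{q'}$ for $q\gr q'\gr1$. If $\Sigma=I$ and $0<t<1$, then by \cite{GM}
\begin{equation}\label{shell}\Pp\big(|Y|\gr(1+t)\sqrt d\big)\ls C\exp(-ct^3\sqrt d).\end{equation}
The KLS theorem \cite[Theorem 1.1]{BKL}, \cite{SZ} states that every log-concave $Y$ and every smooth $g$ satisfy
\begin{equation}\label{kls}\Var g(Y)\ls C\|\Cov Y\|_{\rm op}\,\E|\nabla g(Y)|^2.\end{equation}

If $K\subset\R^d$ is a convex body with barycenter $b$ and covariance $\Sigma$, then (see \cite[Section 3.2]{BGVV})
\begin{equation}\label{sandwich}\Sigma^{1/2}B_2^d\subseteq K-b\subseteq\sqrt{d(d+2)}\,\Sigma^{1/2}B_2^d.\end{equation}
By \cite[Theorem 1.2]{OAI}, every log-concave density on $\R^d$ has entropy at least $d+\frac12\log\det\Sigma$. In particular,
\begin{equation}\label{sharp}L_K=(\det\Sigma)^{1/(2d)}|K|^{-1/d}\ls1/e.\end{equation}

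\medskip\noindent{\bf 2.3. Gaussian weights.} A vector $Y$ with density $f$ is $t$-strongly log-concave if $f(x)e^{t|x|^2/2}$ is log-concave. Then $\Var g(Y)\ls t^{-1}\E|\nabla g(Y)|^2$ by the Brascamp--Lieb inequality. The parameters $1/t$ add under independent sums. Anderson's inequality says that $\Pp(G\in K+z)\ls\Pp(G\in K)$ for symmetric convex $K$. The (B)-theorem \cite{CFM}, in the functional form of \cite{CR}, says that $u\mapsto\E g(e^uG)$ is log-concave whenever $g$ is even and log-concave.

\section{Bounds for the average volume of hyperplane sections}\label{sec:one}

In this section $r=1$, so $j=n-1$. We set
$$\alpha=\log(e/\sqrt{2\pi})=0.081\ldots>1/13.$$
We begin with volume. The one-step estimate below is the classical averaging argument in isotropic position (see \cite{MP}). To iterate it we must allow bodies which are not centered.

\begin{lemma}\label{lem:volume}
Let $\e>0$, let $j$ be large enough in terms of $\e$, and let $1\ls p<j$. Every convex body $K\subset\R^j$ with $0\in{\rm int}(K)$ has a $p$-dimensional central section with
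$$|K\cap F|\gr e^{(\alpha-\e)\Delta}|K|^{p/j}.$$
\end{lemma}

\begin{proof}
Let $X$ be uniform on such a body in $\R^d$, $d\gr2$, and put $A=\E X\otimes X=\Sigma+b\otimes b$. Since $0\in K$, \eqref{sandwich} gives $\det A\ls(d+1)^2\det\Sigma$. For $D=A^{1/2}B_2^d$ we have $\E\|X\|_D^2=d$. By Jensen's inequality,
$$\int\rho_K^{d-1}\rho_D\,d\sigma=\frac{d-1}{d\omega_d}\int_K\|x\|_D^{-1}dx\gr\frac{(d-1)|K|}{d^{3/2}\omega_d}.$$
Now \eqref{average} and \eqref{sharp} give
$$\max_\xi|K\cap\xi^\perp|\gr g_d|K|^{\frac{d-1}d},\qquad g_d=\frac{e(d-1)\omega_{d-1}}{d^{3/2}(d+1)^{1/d}\omega_d}\longrightarrow e^\alpha.$$
Applying this for $d=j,j-1,\dots,p+1$, we obtain $F$ with
$$\frac1p\log|K\cap F|-\frac1j\log|K|\gr\sum_{d=p+1}^j\frac{\log g_d}{d-1}.$$
We may assume that $\e<\alpha$. If $p$ is at least some $d_0(\e)$, the sum is at least $(\alpha-\e/2)\log(j/p)$. Otherwise it is at least this quantity minus a constant depending on $\e$, which suffices for large $j$.
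\end{proof}

The next lemma passes from volume to the average section functional at a polynomial cost.

\begin{lemma}\label{lem:long}
Let $K$ be a centered convex body in $\R^n$, $n\gr3$. There are a hyperplane $H=v^\perp$ and a number $\Lambda\gr1$ such that, for every $p$-dimensional subspace $F\subset H$,
$$\as(K)\ls Cn^{3/2}\Lambda\,|K\cap H|,\qquad \as\big(K\cap(F+\R v)\big)\gr\frac cp\,\Lambda\,|K\cap F|.$$
\end{lemma}

\begin{proof}
Choose $v\in K$ of maximal norm $R$, and then $w\in K\cap H$ of maximal norm $R'\ls R$. Put $\Lambda=1+\log(R/R')$, and use coordinates in which $v=Re_1$ and $w=R'e_2$.

The body $K$ contains the cones over $K\cap\theta^\perp$ with apex $v$ or $w$. Hence
$$|K\cap\theta^\perp|\ls \frac{n|K|}{\max\{R|\theta_1|,R'|\theta_2|\}}.$$
Integrating over the sphere and passing to Gaussian coordinates, we get
$$\as(K)\ls n^{3/2}|K|\,\E\frac1{\max\{R|G_1|,R'|G_2|\}}\ls Cn^{3/2}\Lambda\frac{|K|}R.$$
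By \eqref{density} in dimension one, $|K|\ls2eR|K\cap H|$. This proves the first inequality.

Let $E=F+\R v$. The section $K\cap E$ contains the cone over $K\cap F$ with apex $v$. By \eqref{polar} and $\omega_{p+1}\ls2\omega_p$,
$$\as(K\cap E)\gr\frac14\int_{K\cap E}\frac{dx}{|x|}\gr\frac{|K\cap F|}4\int_0^{R/(2p)}\frac{(1-y/R)^p}{y+R'}\,dy\gr\frac{|K\cap F|}8\log\Big(1+\frac R{2pR'}\Big).$$
The last logarithm is at least $c\Lambda/p$.
\end{proof}

For small $k$ we cannot afford such a loss, and we use the inertia ellipsoid instead.

\begin{lemma}\label{lem:inertia}
Let $0<\e<1$ and let $n$ be large enough in terms of $\e$. For every centered convex body $K$ in $\R^n$ there is an ellipsoid $D$ with
$$\as(K\cap D)\gr(1-\e)\as(K),\qquad \as(D)\ls\big((1+2\e)e^{\frac12-\alpha}\big)^{n-1}\as(K).$$
\end{lemma}

\begin{proof}
Take $D=(1+\e)\sqrt n\,\Sigma^{1/2}B_2^n$. We prove both inequalities with $\as(\cdot)$ replaced by $|\cdot\cap H|$, for every hyperplane $H=\xi^\perp$, $|\xi|=1$. In this form they are linearly invariant, so we may assume that $\Sigma=I$. Then $\xi\in K$, $|K\cap H|\gr c|K|$ and $|K|\gr e^n$, by \eqref{sandwich}, \eqref{density} and \eqref{sharp}. Since $|D\cap H|\ls C((1+\e)\sqrt{2\pi e})^{n-1}$ and $\sqrt{2\pi e}/e=e^{1/2-\alpha}$, the second inequality follows.

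Let $\Omega=(K\cap H)\setminus D$. The points $(1-y)x+y\xi$ with $x\in\Omega$ and $0\ls y\ls1/n$ belong to $K$. They have norm at least $(1+\e/2)\sqrt n$ and fill a set of volume at least $|\Omega|/(en)$. By \eqref{shell},
$$|\Omega|\ls Cne^{-c\e^3\sqrt n}|K|\ls\e|K\cap H|.\qedhere$$
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:one}.} We claim that, uniformly in $k$ and $K$ as $n\to\infty$,
\begin{equation}\label{claim}\as(K)^{p/j}\ls e^{-(\alpha-o(1))\Delta}\max_E\as(K\cap E).\end{equation}
If $k\ls\log^2n$, then \eqref{average} and Lemma \ref{lem:inertia} give
$$\as(K)^{p/j}\ls\frac{\big((1+2\e)e^{\frac12-\alpha}\big)^k}{1-\e}\cdot\frac{\omega_j^{p/j}}{\omega_p}\,\max_E\as(K\cap E).$$
Here $\Delta=(1+o(1))k$ and $\e$ is arbitrary, so \eqref{claim} follows from \eqref{balls}.

If $k>\log^2n$, apply Lemma \ref{lem:volume} to $K\cap H$, with $H$ as in Lemma \ref{lem:long}, and put $E=F+\R v$. Since $\Lambda\gr1$,
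$$\as(K\cap E)\gr\frac cp\,\Lambda\, e^{(\alpha-\e)\Delta}|K\cap H|^{p/j}\gr\frac cp\,(Cn^{3/2})^{-p/j}e^{(\alpha-\e)\Delta}\as(K)^{p/j}.$$
It remains to note that $\log(Cp)+\frac pj\log n=o(\Delta)$. For $p\ls\sqrt j$ this follows from $\Delta\gr\frac p2\log j$. For $\sqrt j<p\ls j/2$ it follows from $\Delta\gr p\log2$, and for $p>j/2$ from $\Delta\gr k/2$. This proves \eqref{claim}, and hence \eqref{one-a}.

By H\"older's inequality and the bound $\vartheta<1$,
$$\as(K)^{1/j}\ls\omega_j^{1/j}\omega_n^{-1/n}|K|^{1/n}\ls e^{1/(2j)}|K|^{1/n}.$$
So \eqref{claim} gives $\gamma_{n,k}^k\ls e^{k/(2j)-(\alpha-o(1))\Delta}$. We have $k/j=o(\Delta)$, because $\Delta\gr\frac12\log j$ for $p\ls\sqrt j$ and $\Delta\gr pk/j$ in general. This proves the upper bound in \eqref{one-b}. The ball gives
$$\gamma_{n,k}^k\gr\frac{\omega_j}{\omega_n^{k/n}\omega_p}\gr\frac{\omega_j^{p/j}}{\omega_p}\gr e^{-\Delta/2}.$$
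In particular $\gamma_{n,n-2}^{n-2}\gr(n-1)^{-1/2}$, which gives the last assertion. \qed

\section{Bounds for the higher order functionals}\label{sec:all}

For the proof of Theorem \ref{th:all} we need two auxiliary facts. The first says that a Gaussian weight of rank $l$ cannot increase the $l$-th moments by much.

\begin{lemma}\label{lem:moment}
Let $X$ be a centered log-concave vector in $\R^n$ and let $T:\R^n\to\R^l$ be linear. For every $\theta\in\R^n$,
$$\E\big[|\langle X,\theta\rangle|^le^{-|TX|^2/2}\big]\ls C^l\,\E|\langle X,\theta\rangle|^l\;\E e^{-|TX|^2/2}.$$
\end{lemma}

\begin{proof}
Let $\theta\neq0$ and $\xi=\langle X,\theta\rangle$. Let $f$ be the density of the centered log-concave vector $(\xi,TX+G)\in\R^{1+l}$, with $G$ independent of $X$. We must show that
$$\int|t|^lf(t,0)\,dt\ls C^l\,\E|\xi|^l\int f(t,0)\,dt.$$
For $z=(t,0)$, log-concavity gives $f(\frac{z+x}2)\gr f(x)\sqrt{f(z)/\|f\|_\infty}$. Since $\E\xi=0$,
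$$\E|\xi|^l=2^{-2l-1}\int|t+x_1|^lf\Big(\frac{z+x}2\Big)dx\gr2^{-2l-1}|t|^l\sqrt{f(z)/\|f\|_\infty}.$$
By \eqref{density},
$$|t|^lf(t,0)\ls C^l\,\E|\xi|^l\sqrt{f(0)f(t,0)}\ls C^l\,\E|\xi|^lf(t/2,0).$$
Now integrate in $t$.
\end{proof}

The second fact is a chaining estimate for matrices. For $P\gr0$, the ratio $\det(B+P)/\det B$ equals $\det(I+P^{1/2}B^{-1}P^{1/2})$, so it decreases when $B>0$ increases.

\begin{lemma}\label{lem:chain}
Let $(A_v)_{0\ls v\ls1}$ be a smooth curve of positive definite matrices with $\|A_v^{-1/2}\dot A_vA_v^{-1/2}\|_\HS\ls\kappa$. If $B\gr A_0$, then there is $B'\gr B$ such that $\det B'\ls e^{C\kappa^2}\det B$ and $A_v\ls CB'$ for all $v$.
\end{lemma}

\begin{proof}
Let $\beta_i$ be the eigenvalues of $A_v^{-1/2}A_wA_v^{-1/2}$. The quantity $(\sum\log^2\beta_i)^{1/2}$ is the Riemannian distance between $A_v$ and $A_w$ \cite[Section 6.1]{Bh}, so it is at most $\kappa|v-w|$. Suppose that $A_v\ls tB$, and for $\e>0$ put
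$$P=A_v^{1/2}\big(e^{-\e}A_v^{-1/2}A_wA_v^{-1/2}-I\big)_+A_v^{1/2}.$$
Then $A_w\ls te^\e(B+P/t)$, and
$$\log\frac{\det(B+P/t)}{\det B}\ls\log\frac{\det(A_v+P)}{\det A_v}=\sum_i(\log\beta_i-\e)_+\ls\frac{\kappa^2|v-w|^2}{4\e}.$$
Apply this step successively to the dyadic points of $(0,1)$, replacing $B$ by $B+P/t$ each time. At level $l$ there are $2^{l-1}$ new points $w$, and $v=w-2^{-l}$ has already been treated. At this level we use $\e=2^{-l/2}$ and $t=\exp\sum_{1\ls i<l}2^{-i/2}$. The factors $t$ stay bounded, and $\log\det B$ increases in total by at most $\sum_l\kappa^22^{-l/2}$. So the increasing sequence of matrices converges to some $B'$, and we conclude by continuity of $A_v$.
\end{proof}

Let $X$ be uniform on the centered convex body $K$, with covariance $\Sigma$. For $u\in\R$, let $\mu_u$ be the probability measure on $K$ with density proportional to $\exp(-e^u|x|^2)$. Put
$$\Psi(u)=\E\exp(-e^u|X|^2),\qquad A_u=\int x\otimes x\,d\mu_u,\qquad d\pi(u)=N^{-1}e^{ru/2}\Psi(u)\,du,$$
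where $N=\Gamma(r/2)\E|X|^{-r}$. Since $\int e^{ru/2}\exp(-e^u|x|^2)\,du=\Gamma(r/2)|x|^{-r}$, the measure $\pi$ has mass one. By \eqref{polar}, every ellipsoid $D$ satisfies
\begin{equation}\label{mixture}J_j(K\cap D)=J_j(K)\int\mu_u(D)\,d\pi(u).\end{equation}

\begin{lemma}\label{lem:good}
There is a closed set $U\subseteq\R$ with $\pi(U)\gr3/4$ such that the following hold for every $u\in U$.

{\rm (i)} $e^u\tr A_u\ls Cr$.

{\rm (ii)} $A_u\ls C(\Sigma+P_u)$ for some $P_u\gr0$ with $\det(\Sigma+P_u)\ls C^r\det\Sigma$.
\end{lemma}

\begin{proof}
Let $h_u(x)=(1+e^u|x|^2/r)^{-r}\gr\exp(-e^u|x|^2)$. By Fubini's theorem,
$$\int\frac{\E h_u(X)}{\Psi(u)}\,d\pi(u)=\frac{r^{r/2}\Gamma(r/2)}{\Gamma(r)}\ls C^r.$$
Hence $U=\{u:\E h_u(X)\ls C_0^r\Psi(u)\}$ has $\pi$-measure at least $3/4$ for a suitable $C_0$. Fix $u\in U$.

With $y=e^u|x|^2$, we have $\int\exp(y-r\log(1+y/r))\,d\mu_u\ls C_0^r$. Since $r\log(1+y/r)\ls y/2+r$, Jensen's inequality gives (i).

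If $W$ is a $2r\times n$ standard Gaussian matrix, then $h_u(x)=\E_W\exp(-e^u|Wx|^2/(2r))$. Apply Lemma \ref{lem:moment} for each fixed $W$ and average. For $X_u\sim\mu_u$ we obtain
\begin{equation}\label{moments}\|\langle X_u,\theta\rangle\|_{2r}\ls C\|\langle X,\theta\rangle\|_{2r}\qquad(\theta\in\R^n).\end{equation}
Both \eqref{moments} and (ii) are linearly invariant, so we now use coordinates in which $\Sigma=I$.

Let $\lambda_1\gr\dots\gr\lambda_n$ be the eigenvalues of $A_u$, let $l=\min\{2r,n\}$, and let $F$ be spanned by the first $l$ eigenvectors. Take $X_u$ and $X$ independent. Let $Y$ and $X'$ be the orthogonal projections of $X_u+X$ and of $X$ onto $F$, and let $b=\E Y$. By \eqref{moments} and Borell's lemma, $Z_l(Y-b)\subseteq CZ_l(X')$ and $|b|\ls Cl$. Thus \eqref{centroid} gives $\det\Cov Y\ls C^l$. Since $\Cov Y\gr I$ on $F$,
$$\prod_{i\ls l}(1+\lambda_i)=\det(\Cov Y+b\otimes b)\ls(1+|b|^2)\det\Cov Y\ls C_1^l.$$
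In particular $\lambda_i\ls C_1$ for $i\gr l$. So (ii) holds with $P_u$ equal to $A_u$ on $F$ and to zero on $F^\perp$.
\end{proof}

\begin{proposition}\label{prop:block}
For every closed interval $\mathcal I$ of length $2n/r$ there is $B\gr\Sigma$ such that $\det B\ls C^n\det\Sigma$ and $A_v\ls CB$ for all $v\in U\cap\mathcal I$.
\end{proposition}

\begin{proof}
Let $u\in U$ and $u\ls v\ls u+1$. As in the work of Eldan and Klartag \cite{EK} on exponential tilts, we control the derivative of $A_v$ by the variance of quadratic forms. We have
$$\dot A_v=-\Cov_{\mu_v}(x\otimes x,\,e^v|x|^2).$$
In particular $\tr A_v$ decreases, so $e^v\tr A_v\ls Cr$ by Lemma \ref{lem:good}(i). Since $\mu_v$ is $2e^v$-strongly log-concave,
$$\Var_{\mu_v}(e^v|x|^2)\ls2e^v\tr A_v\ls Cr.$$
Under $\mu_v$, the vector $y=A_v^{-1/2}x$ has second moment matrix $I$, so its covariance is at most $I$. By \eqref{kls}, $\Var\langle My,y\rangle\ls C\|M\|_\HS^2$ for every symmetric $M$. The Cauchy--Schwarz inequality now gives
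$$\|A_v^{-1/2}\dot A_vA_v^{-1/2}\|_\HS\ls C\sqrt r.$$

Cover $U\cap\mathcal I$ by at most $2n/r+1$ intervals $[u,u+1]$ with $u\in U$. Start with $B=\Sigma$ and treat the intervals one at a time. For each, first replace $B$ by $B+P_u$. Since $B\gr\Sigma$, this multiplies the determinant by at most $C^r$, and it ensures that $A_u\ls CB$. Then enlarge $B$ by Lemma \ref{lem:chain}, applied to the curve $A_v/C$ with $\kappa\simeq\sqrt r$. This costs another factor $C^r$ and gives $A_v\ls C'B$ on $[u,u+1]$. Later steps only increase $B$. The total cost is at most $C^n$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:all}.} Choose $u_0$ with $\pi((-\infty,u_0])=1/4$, and put $u_i=u_0+2in/r$ for $i\gr0$. Since $\Psi$ is decreasing and at most $1$,
$$\frac2re^{ru_i/2}\Psi(u_i)\ls N\ls\frac8re^{ru_0/2}.$$
Hence $\Psi(u_i)\ls4e^{-in}$. Also $\pi(U\cap[u_0,\infty))\gr1/2$, so for some $i\gr0$
$$\eta:=\pi(U\cap[u_i,u_{i+1}])\gr e^{-i}/4.$$
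Let $B$ be given by Proposition \ref{prop:block} for this interval, and let $Q=B^{-1}+e^{u_i}I$. For $v\in U\cap[u_i,u_{i+1}]$ we have
$$\tr(QA_v)\ls Cn+e^v\tr A_v\ls C_1n.$$
So $D=\{x:\langle Qx,x\rangle\ls2C_1n\}$ satisfies $\mu_v(D)\gr1/2$ for these $v$. By \eqref{mixture},
$$J_j(K\cap D)\gr\frac\eta2J_j(K).$$

The centered log-concave vector $\sqrt{2e^u}X+G$ has density $(2\pi)^{-n/2}\Psi(u)$ at the origin. Thus \eqref{density} gives $\det(I+e^u\Sigma)^{-1/2}\ls C^n\Psi(u)$, and also $(\det\Sigma)^{1/2}\ls C^n|K|$. Therefore
$$|D|\ls C^n\Big(\frac{\det B}{\det(I+e^{u_i}B)}\Big)^{1/2}\ls C_2^n\Big(\frac{\det\Sigma}{\det(I+e^{u_i}\Sigma)}\Big)^{1/2}\ls C_3^n\Psi(u_i)|K|\ls(C_4\eta)^n|K|.$$
By \eqref{average},
$$J_j(K)\ls2C_4^k\,\eta^{k-1}\Big(\frac{|K|}{\omega_n}\Big)^{k/n}\max_EJ_p(K\cap E).$$
Since $\eta\ls1$, the theorem follows from \eqref{polar}. \qed

\section{Volume-free inequalities for symmetric bodies}\label{sec:sym}

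Write $h$ for differential entropy. Kipp and Milman \cite{KM} bounded the entropy deficit of an even log-concave measure by a multiple of $n$, using a transport identity from \cite{OAI}. We need a bound in which $n$ is replaced by $\tr(I-A)$. The following proof is theirs, except that we retain and use the terms involving the Hessian of the potential.

\begin{proposition}\label{prop:entropy}
Let $X$ be even and $1$-strongly log-concave in $\R^n$, with covariance $A$. Then
$$h(X)\gr\tfrac12\log\det(2\pi eA)-\tfrac38\tr(I-A).$$
\end{proposition}

\begin{proof}
By lower semicontinuity of relative entropy, we may replace $X$ by $\sqrt{1-\e}X+\sqrt\e G$. So we may assume that its potential is smooth, with Hessian between $I$ and $I/\e$.

By \cite[Lemma 2.1]{KM} there is a positive definite $T$ such that the Brenier map $\nabla\varphi$ from $G$ to $Y=TX$ satisfies $\E H=I$, where $H=\nabla^2\varphi(G)$. By Caffarelli's theorems, $\varphi$ is smooth, and $H$ and $H^{-1}$ are bounded. The map $\nabla\varphi$ is odd. Let $e^{-V}$ be the density of $Y$, so that $\nabla^2V\gr P:=T^{-2}$. Put
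$$S=\Cov Y,\qquad d=\tr(I-P),\qquad v=\E\|H-I\|_\HS^2.$$
The Hermite expansion of $\nabla\varphi(x)-x$ starts in degree three. Hence $S\gr I$ and $\tr(S-I)\ls v/3$. Since $A\ls I$, we have $S\ls P^{-1}$, and so $P\ls I$.

Let $\mathcal Lf=\tr(H^{-1}\nabla^2f)-\langle\nabla V(\nabla\varphi),\nabla f\rangle$. This operator satisfies $\E[g\mathcal Lf]=-\E\langle H^{-1}\nabla f,\nabla g\rangle$. Differentiating the Monge--Amp\`ere equation twice gives \cite[Lemma 2.2]{KM}
\begin{equation}\label{identity}\mathcal LH=R+H\,\nabla^2V(\nabla\varphi)\,H-I,\qquad R_{ab}=\tr(H^{-1}\partial_aH\,H^{-1}\partial_bH).\end{equation}
We take the trace of \eqref{identity} against $I$ and against $H^2$, and integrate. Both integrations by parts are justified in \cite[Appendix A.1]{KM}. Jensen's inequality gives $\E H^q\gr I$ for $q=2,4$, and hence $\E\tr(\nabla^2V(\nabla\varphi)H^q)\gr\tr P$. Computing pointwise in a basis where $H$ has eigenvalues $\lambda_a$, we obtain
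$$\E\sum_{a,b,c}\frac{\varphi_{abc}^2}{\lambda_b\lambda_c}\ls d,\qquad \E\sum_{a,b,c}\varphi_{abc}^2\Big(\frac{\lambda_a^2}{\lambda_b\lambda_c}+\frac{\lambda_b}{\lambda_a}+\frac{\lambda_c}{\lambda_a}\Big)\ls d+v.$$
The logarithmic mean dominates the geometric mean, so the first inequality gives $\E|\nabla\log H|^2\ls d$. By the arithmetic--geometric mean inequality, the second gives $3\E|\nabla H|^2\ls d+v$.

Even functions satisfy the Gaussian Poincar\'e inequality with constant $1/2$. Therefore $v\ls d/5$ and $\E\|\log H-\E\log H\|_\HS^2\ls d/2$. Since $\E\tr(H\log H)\gr\E\tr(H-I)=0$,
$$-\E\log\det H\ls\E\tr\big[(H-I)(\log H-\E\log H)\big]\ls d/\sqrt{10}.$$
As $h(Y)=h(G)+\E\log\det H$, it follows that
$$\tfrac12\log\det(2\pi eA)-h(X)=\tfrac12\log\det S-\E\log\det H\ls\Big(\frac1{30}+\frac1{\sqrt{10}}\Big)d<0.35\,d.$$
Finally, $\tr(I-A)=d-\tr(P(S-I))\gr d-v/3\gr\frac{14}{15}d$, and $0.35\cdot\frac{15}{14}=\frac38$.
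\end{proof}

We now construct an ellipsoid adapted to $J_j$. The use of the (B)-theorem for negative moments of norms goes back to \cite{KV}. Adding two log-concave vectors to obtain a common ellipsoid is in the spirit of \cite{BKM}.

\begin{proposition}\label{prop:ellipsoid}
Let $K$ be a symmetric convex body in $\R^n$ and let $2\ls j\ls n-1$. There is an ellipsoid $D$ such that, for all $1\ls k<j$,
$$J_j(D)\ls Ce^{0.39j}J_j(K),\qquad \int_{S^{n-1}}\rho_K^{j-k}\rho_D^k\,d\sigma\gr\frac ck\,e^{-k/80}J_j(K).$$
\end{proposition}

\begin{proof}
Fix $\delta=1/200$.

\smallskip\noindent{\it Step 1: two scales.} Let $X_u$ be $e^uG$ conditioned to lie in $K$, and put
$$\phi(u)=e^{ju}\,\Pp(e^uG\in K),\qquad m(u)=n-e^{-2u}\E|X_u|^2\gr0.$$
Then $\E\|G\|_K^{-j}=j\int\phi$ and $(\log\phi)'=j-m$. The function $\phi$ is log-concave by the (B)-theorem, and it tends to zero at $\pm\infty$. Let its maximum be $M=\phi(u_*)$. Since $(\log\phi)'\ls j$, we have $M\ls j\int\phi$.

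Choose $a<u_*$ with $\phi(a)=M/e$. Then $u_*-a\gr1/j$ and $m(a)\ls j$. Let $b\gr u_*$ be maximal subject to $\phi(b)\gr M/e$ and $m(b)\ls(1+\delta)j$. By log-concavity, the integral of $\phi$ over $(-\infty,a]$ is at most $M(u_*-a)$. Its integral over $[b,\infty)$ is at most $M\max\{b-u_*,1/(\delta j)\}$. Thus
\begin{equation}\label{window}\int\phi\ls CM(b-a).\end{equation}

After dilating $K$, we may assume that $(1-\delta)^2e^{2b}+\delta^2e^{2a}=1$. Take $X_a$ and $X_b$ independent, and let
$$Y=(1-\delta)X_b+\delta X_a,\qquad A=\Cov Y.$$
The vector $Y$ is even, $1$-strongly log-concave and supported in $K$. Moreover,
$$\bar m:=\tr(I-A)=(1-\delta)^2e^{2b}m(b)+\delta^2e^{2a}m(a)\in[(1-\delta)j,(1+\delta)j].$$
Let $Q=A^{-1}-I\gr0$. Choose $\kappa\in(0,1]$ so that $Q'=Q+\kappa I$ satisfies
$$m':=\tr(Q'A)=\bar m+\kappa(n-\bar m)=\min\{n,(1+\delta)j+1\}.$$
Note that $m'\gr j+1$. Define $D$ by $\|x\|_D^2=q(x):=\langle Q'x,x\rangle/j$.

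\smallskip\noindent{\it Step 2: the size of $D$.} Put
$$\Phi(u)=e^{ju}\det(I+e^{2u}Q)^{-1/2},\qquad m_Q(u)=\tr\big(I-(I+e^{2u}Q)^{-1}\big).$$
Then $(\log\Phi)'=j-m_Q$, and $m_Q$ increases from $0$ to $\bar m$ on $(-\infty,0]$. We claim that
\begin{equation}\label{compare}\Phi(u)\ls\exp\big(\tfrac38\bar m-\tfrac12m_Q(u)\big)\,\phi(u)\qquad(u\ls0).\end{equation}
Let $\tau=e^u$, $\beta=\tau^{-2}-1$ and $Z=\sqrt\beta\,Y+G$, with $G$ independent of $Y$. The residual $Y'$ of the linear regression of $Y$ on $Z$ has covariance
$$A'=(A^{-1}+\beta I)^{-1}=\tau^2(I+\tau^2Q)^{-1}.$$
By Proposition \ref{prop:entropy} and the Gaussian upper bound for $h(Z)$,
$$h(Y'\mid Z)=h(Y)+h(G)-h(Z)\gr\tfrac12\log\det(2\pi eA')-\tfrac38\bar m.$$
By Jensen's inequality, a random vector $W$ supported in a set $\Omega$ satisfies
$$\log\Pp(G\in\Omega)\gr h(W)-\tfrac n2\log(2\pi)-\tfrac12\E|W|^2.$$
Given $Z$, the vector $Y'/\tau$ is supported in a translate of $K/\tau$. Apply the last inequality to its conditional law, use Anderson's inequality, and average over $Z$. We get
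$$\log\Pp(\tau G\in K)\gr\tfrac12\log\det(A'/\tau^2)+\tfrac12\tr(I-A'/\tau^2)-\tfrac38\bar m,$$
which is \eqref{compare}.

Let $\Phi_1$ be defined like $\Phi$, with $Q'$ in place of $Q$, so that $\Phi_1\ls\Phi$. If $\lambda\in(0,1]$ is an eigenvalue of $A$, then
$$\lambda\big(1+\tau^2(\lambda^{-1}-1+\kappa)\big)=\lambda(1+\kappa\tau^2)+(1-\lambda)\tau^2\gr\tau^{2(\kappa\lambda+1-\lambda)}.$$
Multiplying over the eigenvalues, we get $\Phi_1(u)\ls e^{(j-m')u}\Phi(0)\ls e^{-u}\Phi(0)$ for $u\gr0$.

Choose $u_0\ls0$ with $m_Q(u_0)=(1-\delta)j$. To the left of $u_0$ we have $(\log\Phi)'\gr\delta j$. On $[u_0,0]$, \eqref{compare} gives $\Phi\ls e^{(\delta-1/8)j}\phi$. Using $M\ls j\int\phi$, we conclude that
$$\int\Phi_1\ls\frac{\Phi(u_0)}{\delta j}+\int_{u_0}^0\Phi+\Phi(0)\ls Ce^{(\delta-1/8)j}\,\E\|G\|_K^{-j}.$$
Since $\Phi_1(u)=e^{ju}\E\exp(-e^{2u}jq(G)/2)$, Fubini's theorem and Stirling's formula give
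$$\E\|G\|_D^{-j}=\frac{2(j/2)^{j/2}}{\Gamma(j/2)}\int\Phi_1\ls C\sqrt j\,e^{(3/8+\delta)j}\,\E\|G\|_K^{-j}.$$
As $3/8+\delta=0.38$, this proves the first assertion.

\smallskip\noindent{\it Step 3: the overlap with $K$.} We have $(1-\delta)^2\E q(X_b)+\delta^2\E q(X_a)=m'/j$. Therefore
$$\E q(X_b)+\delta^3\E q(X_a)\ls\frac{m'}j\big((1-\delta)^{-2}+\delta\big)\ls q_1:=(1+1/j)(1+5\delta).$$
Let $t=k/(2q_1)$. By the (B)-theorem, the function
$$\phi_t(u)=e^{ju}\,\E\big[{\bf 1}_K(e^uG)e^{-tq(e^uG)}\big]=\phi(u)\,\E e^{-tq(X_u)}$$
is log-concave. Apply Jensen's inequality at $a$ and at $b$, and interpolate. This gives $\phi_t\gr Me^{-1-k/2}$ on $[b-\delta^3(b-a),b]$.

For $y>0$ we have $y^{-k/2}\gr(e/q_1)^{k/2}e^{-ty}$. Using \eqref{window}, we get
\begin{align*}
\frac{\E\big[\|G\|_K^{-(j-k)}\|G\|_D^{-k}\big]}{j-k}&=\int e^{ju}\,\E\big[{\bf 1}_K(e^uG)\,q(e^uG)^{-k/2}\big]du\\
&\gr(e/q_1)^{k/2}\int\phi_t\gr c\,q_1^{-k/2}\,\frac{\E\|G\|_K^{-j}}{j}.
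\end{align*}
Both integrands on the outside are homogeneous of degree $-j$, so we may pass to the sphere. Since $(j-k)/j\gr1/(k+1)$ and $q_1^{k/2}\ls\sqrt e\,e^{k/80}$, the second assertion follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:sym}.} (a) Let $D$ be the ellipsoid of Proposition \ref{prop:ellipsoid}. By \eqref{radon}, the hypothesis and H\"older's inequality,
$$\frac cke^{-k/80}J_j(K)\ls\int\rho_K^p\rho_D^k\,d\sigma\ls\int\rho_L^p\rho_D^k\,d\sigma\ls Ce^{0.39k}J_j(L)^{p/j}J_j(K)^{k/j}.$$
It remains to note that $0.39+1/80<\log(3/2)$.

(b) Apply (a) with $L$ the ball of radius $\max_EJ_p(K\cap E)^{1/p}$. We obtain
$$\as_r(K)^{p/j}\ls C(3/2)^k\,\frac{\omega_j^{p/j}}{\omega_p}\,\max_E\as_r(K\cap E).$$
If $k\ls j/20$, then $k\log(3/2)\ls\frac{20}{19}\log(3/2)\Delta<0.427\Delta$. By \eqref{balls}, the factor on the right is then at most $Ce^{-0.07\Delta}$, provided that $j\gr j_0$ for an absolute constant $j_0$. This proves \eqref{sym-b} when $k\ls j/20$ and $j\gr j_0$. For $j<j_0$ it holds after enlarging $C$.

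For $k=\lfloor j/20\rfloor$ we have $\Delta\gr cj$. If $j_0$ is large enough, the constant $C$ is then absorbed, and some section satisfies
$$\as_r(K)^{1/j}\ls(p/j)^{1/15}\as_r(K\cap E)^{1/p}.$$
For general $k$, repeat this step with $r$ fixed, as long as the current value of $j$ is at least $j_0$ and the step does not go below the prescribed dimension. At most one further step is needed, and it falls under one of the cases already proved. The factors multiply to give \eqref{sym-b}. \qed

\medskip
We close by showing that symmetry is needed in Theorem \ref{th:sym}. In particular, the volume cannot be removed from Theorem \ref{th:all} in the same way.

\begin{proposition}\label{prop:example}
The ratio $\as_{n-2}(K)^{1/2}/\max_\xi\as_{n-2}(K\cap\xi^\perp)$ is unbounded over all $n$ and all centered convex bodies $K$ in $\R^n$.
\end{proposition}

\begin{proof}
Fix $N\gr2$, let $n$ be large in terms of $N$, and let
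$$K=\Big\{(x,y)\in\R^N\times\R^{n-N}:\ \min_ix_i\gr-1,\ \ \frac{|y|}{2^N\sqrt n}+\frac{x_1+\dots+x_N}{n+1-N}\ls1\Big\}.$$
Under the uniform measure on $K$, the variables $z_i=(x_i+1)/(n+1)$ have the Dirichlet density proportional to $(1-\sum z_i)^{n-N}$. Their means are $1/(n+1)$, so $K$ is centered.

Let $G=(x,y)$ be standard Gaussian in $\R^n$. With probability at least $2^{-N-1}$, all $x_i$ are nonnegative and $\|G\|_K\ls2^{1-N}$. By \eqref{polar}, $J_2(K)\gr cn2^N$.

Now let $G=(x,y)$ be standard Gaussian in $\xi^\perp$, where $|\xi|=1$. We have $\|G\|_K\gr-\min_ix_i$ and $\|G\|_K\gr|y|/(2^{N+1}\sqrt n)$. Also, $|y|^2$ stochastically dominates $\chi^2_{n-N-1}$, so the event $\{|y|\ls\sqrt n/2\}$ contributes $o(1)$ to $\E\|G\|_K^{-1}$, uniformly in $\xi$. Hence
$$\E\|G\|_K^{-1}\ls N+2^{N+2}\,\Pp(\min_ix_i\gr-1/N)+o(1).$$
Delete the coordinate $i\ls N$ for which $|\xi_i|$ is largest. The remaining $N-1$ coordinates of $x$ have covariance at most $I$, with determinant at least $1/N$. So their density is at most $\sqrt N$ times the standard Gaussian density, and the probability above is at most $C\sqrt N2^{-N}$. Thus $J_1(K\cap\xi^\perp)\ls CN\sqrt n$ for every $\xi$, and the ratio is at least $c2^{N/2}/N$.
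\end{proof}

\end{document}
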